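# The Period Conjecture of Lagarias and Pleasants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb R^n$ be a Delone set with covering radius $R$. We prove that if, for a single $T$, the set $X$ has at most $(T/100R)^2$ patches of radius $T$ up to translation, then $X$ has $n-1$ linearly independent periods. This settles the remaining case of the Period Conjecture of Lagarias and Pleasants in every dimension. In the plane we prove the same conclusion, with a smaller constant, when patches are counted up to isometry. This answers a second question of theirs. We also determine the slowest possible growth of the number of patches of an aperiodic repetitive Delone set in dimension at least three.

## 1. Introduction

A set $X\subset\mathbb R^n$ is a *Delone set* with constants $(r,R)$ if every open ball of radius $r>0$ contains at most one point of $X$, and every closed ball of radius $R$ contains at least one. We write $B(z,t)$ for the open Euclidean ball. Throughout, $n\ge2$.

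The *$T$-patch* at $x\in X$ is $(X-x)\cap B(0,T)$. Let $N_X(T)$ be the number of distinct $T$-patches, and let $N_X^*(T)$ be their number up to orthogonal maps. The periods of $X$ form a discrete group $\Lambda_X=\{v:X+v=X\}$. The set $X$ is *aperiodic* if $\Lambda_X=\{0\}$. It is *repetitive* if for each $T$ there is a radius $\rho$ such that every $T$-patch occurs at some point of every ball of radius $\rho$.

Lagarias and Pleasants proposed the following higher-dimensional analogue of the Morse–Hedlund theorem ([LP03, Conjecture 2.2]; see also [LP02, §2]).

**Period Conjecture.** For each $1\le j\le n$ there is $c_j=c_j(n,r,R)>0$ such that every Delone set in $\mathbb R^n$ with constants $(r,R)$ that satisfies $N_X(T)<c_jT^{n-j+1}$ for all large $T$ has $j$ linearly independent periods.

### Previous results

Lagarias and Pleasants proved the case $j=n$: if $N_X(T)<T/(2R)$ for one $T$, then $\operatorname{rank}\Lambda_X=n$ [LP02]. Cassaigne disproved the case $j=1$ for all $n\ge3$ (see [HK, §6.2]). Taking products with lattices then disproves every case $j\le n-2$. To our knowledge, the remaining case $j=n-1$ has been open for every $n\ge2$.

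The closest results are these.

* For colourings of $\mathbb Z^2$, the corresponding statement is a weak form of Nivat's conjecture. It was proved by Epifanio, Koskas and Mignosi [EKM] and strengthened in [QZ, CK, KS].
* An aperiodic repetitive tiling space can be deformed into the suspension of a subshift [SW], and this preserves the order of growth of the complexity [Ju]. Combined with [EKM], this gives a quadratic lower bound for aperiodic repetitive planar sets. The constant so obtained depends on $X$, whereas the conjecture asks for a uniform one.
* Lenz [Le] proved $\liminf N_X(T)/T^n>0$ for aperiodic linearly repetitive sets. Durand and Rigo [DR] obtained partial results for uniformly recurrent subsets of $\mathbb Z^n$.
* Herva and Kari [HK] showed that Meyer sets with $N_X(T)=o(T^n)$ have nontrivial annihilators. This conclusion is weaker than periodicity.

For patches counted up to isometry, Dolbilin, Lagarias and Senechal [DLS] proved that a small linear bound on $N_X^*$ forces $n$ independent periods. For $n\ge3$, Dolbilin and Pleasants found aperiodic sets with $N_X^*(T)=O(T^{1+\varepsilon})$. These examples are reported in [LP03, §2], where their existence in the plane is stated as an open question.

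### New results

**Theorem 1.** Let $X\subset\mathbb R^n$ be a Delone set with constants $(r,R)$. If
$$N_X(T)\le\Big(\frac{T}{100R}\Big)^2$$
for some $T>0$, then $X$ has $n-1$ linearly independent periods.

Thus **the Period Conjecture holds exactly when $j\ge n-1$.** Theorem 1 is stronger than the conjectured statement in two ways: one radius suffices, and the constant depends on neither $n$ nor $r$.

**Theorem 2.** Let $X\subset\mathbb R^2$ be a Delone set with constants $(r,R)$. If
$$N^*_X(T)\le\Big(\frac{T}{800R}\Big)^2$$
for some $T>0$, then $X$ has a nonzero period.

So there are no planar examples of Dolbilin–Pleasants type. Theorem 2 does not assume that $N_X(T)$ is finite. The set $(\mathbb Z^2\setminus\{0\})\times\mathbb Z^{n-2}$ shows that the exponent $2$ is optimal in both theorems.

**Theorem 3.** If $X\subset\mathbb R^n$ is a repetitive Delone set with $\operatorname{rank}\Lambda_X\le n-3$, then $N_X(T)/T^2\to\infty$. In particular, this holds for every aperiodic repetitive Delone set in dimension $n\ge3$.

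Section 5 shows that the divergence can be arbitrarily slow, and that repetitivity cannot be dropped.

### Method

The main idea comes from Grandjean, Hellouin de Menibus and Vanier [GHV], who used it to find aperiodic points in $\mathbb Z^2$-subshifts. A witness to the failure of one period can be transported along another period, and witnesses travelling in non-parallel directions must meet.

We transport a witness together with an adjacent ball that contains no witness. We show that its copies spread along an entire hyperplane, and that two such hyperplanes cannot cross. As [GHV] show, their theorem fails in dimension three because lines can be skew. Hyperplanes cannot be skew, which is why our argument works in every dimension.

Three other ingredients are known. Finding local periods by the pigeonhole principle goes back to [EKM, QZ]. Bounding the covering radius of a lattice $\Gamma$ through the points of $\frac12\Gamma$ is a device used in [GMR]. Section 4 uses a local version of the classical proof of the crystallographic restriction.

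## 2. From local periods to global periods

Let $f$ be the indicator function of $X$. A vector $v$ is a *period on* a set $U$ if
$$f(p+v)=f(p)=f(p-v)\qquad\text{for all }p\in U.$$
For $L>0$ and $z\in\mathbb R^n$, put
$$P_L(z)=\{v:\ 0<|v|\le L,\ v\text{ is a period on }B(z,12L)\}.$$
This set is symmetric under $v\mapsto-v$.

**Theorem 4.** Let $L\ge R$, and assume the following.

* **(A)** For every $z\in\mathbb R^n$ and every two-dimensional linear subspace $\Pi$, some $v\in P_L(z)$ satisfies $\operatorname{dist}(v,\Pi)\le|v|/2$.
* **(B)** Every linear hyperplane contains only finitely many vectors of $\bigcup_zP_L(z)$.

Then $X$ has $n-1$ linearly independent periods.

For the rest of this section we assume (A) and (B), rescale so that $L=1$, and write $P(z)=P_1(z)$.

By (A), each $P(z)$ spans a subspace of dimension at least $n-1$. Otherwise we could take $\Pi$ orthogonal to that subspace.

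For a vector $w$, the set of *$w$-defects* is
$$D_w=\{p\in\mathbb R^n:f(p+w)\ne f(p)\}.$$
It is contained in $X\cup(X-w)$, so it is locally finite. A *contact* is a triple $(y,w,\nu)$ with $|w|\le1$, $|\nu|=1$ and
$$y\in D_w,\qquad B(y+4\nu,4)\cap D_w=\emptyset .$$

**Lemma 5.** Let $(y,w,\nu)$ be a contact. Let $\Gamma$ be the group generated by $P(y)$, and let $H$ be its linear span. Then:

1. $y+\Gamma\subset D_w$.
2. $H$ is a hyperplane, $\Gamma$ is a lattice in $H$, and every point of $H$ is at distance at most $2$ from $\Gamma$.
3. $f(p+\gamma)=f(p)$ whenever $\gamma\in\Gamma$ and $\operatorname{dist}(p,y+H)<8$.

*Proof.* **Step 1: transporting the contact.** Let $C$ be the set of points $a$ for which $(a,w,\nu)$ is a contact. Whether $a\in C$ depends only on the restriction of $f(a+\cdot)$ to $B(0,9)$. Hence
$$a\in C\text{ and }v\text{ is a period on }B(a,9)\quad\Longrightarrow\quad a+v\in C.\tag{1}$$
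If $a,a'\in C$, then $a'\notin B(a+4\nu,4)$ and $a\notin B(a'+4\nu,4)$. Expanding the squared distances gives
$$|(a-a')\cdot\nu|\le|a-a'|^2/8.\tag{2}$$

**Step 2: a nearest-point estimate.** We claim that, for $a\in C$ and $d\in\mathbb R^n$,
$$|d\cdot\nu|\le\tfrac35\ \text{ and }\ |d-v|\ge|d|\text{ for all }v\in P(a)\quad\Longrightarrow\quad|d|<1.\tag{3}$$
Write $d=\alpha u+\beta\nu$, where $u$ is a unit vector orthogonal to $\nu$. Take $v\in P(a)$ as in (A) for $\Pi=\operatorname{span}(u,\nu)$. By (1) and (2), $|v\cdot\nu|\le|v|^2/8\le|v|/8$. Therefore
$$(v\cdot u)^2\ge\big(1-\tfrac14-\tfrac1{64}\big)|v|^2>\big(\tfrac34|v|\big)^2 .$$
The hypothesis applied to $\pm v$ gives $|d\cdot v|\le|v|^2/2\le|v|/2$. Consequently
$$\tfrac34|\alpha|\le\tfrac12+\tfrac18|\beta|\le\tfrac{23}{40}.$$
Thus $|\alpha|<4/5$. Since $|\beta|\le3/5$, this proves (3).

**Step 3: the transport continues indefinitely.** Let
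$$Y=\{y':f(y'+q)=f(y+q)\text{ for all }|q|<12\}.$$
Then $y\in Y\subset C\subset D_w$, so $Y$ is locally finite. The definitions give two further facts:

* If $y'\in Y$, then $y'+P(y')\subset Y$.
* If $y'\in Y$, then every $v\in P(y)$ is a period on $B(y',11)$.

We prove that every $\gamma\in\Gamma$ satisfies
$$y+\gamma\in C\qquad\text{and}\qquad\operatorname{dist}(y+\gamma,Y)<1.\tag{4}$$
This is clear for $\gamma=0$. Since $P(y)$ is symmetric, it suffices to pass from $\gamma$ to $\gamma+v$ with $v\in P(y)$.

Put $a=y+\gamma$. By (4) and the second fact, $v$ is a period on $B(a,10)$. So $a+v\in C$ by (1). Let $y'$ be a point of $Y$ nearest to $a+v$, and put $d=a+v-y'$. Then $|d|<2$, and (2) gives $|d\cdot\nu|\le1/2$. By the first fact and the choice of $y'$, we have $|d-v'|\ge|d|$ for all $v'\in P(y')$. Now (3), applied at $y'$, gives $|d|<1$. This proves (4).

Assertion 1 follows, and so $\Gamma$ is discrete. We have also shown that
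$$\text{every }v\in P(y)\text{ is a period on }B(y+\gamma,10)\text{, for every }\gamma\in\Gamma.\tag{5}$$

**Step 4: flatness.** We prove by the same kind of induction that $\operatorname{dist}(\gamma/2,\Gamma)<1$ for all $\gamma\in\Gamma$. Suppose this holds for $\gamma$, and let $v\in P(y)$. Choose $\gamma'\in\Gamma$ nearest to $(\gamma+v)/2$, and put $d=(\gamma+v)/2-\gamma'$. Then $|d|<3/2$ and $2d\in\Gamma$. Applying (2) to $y$ and $y+2d$ gives
$$|d\cdot\nu|\le|d|^2/4<9/16<3/5.$$
By the choice of $\gamma'$, estimate (3) applies at $y$ and gives $|d|<1$. This completes the induction.

Thus $\frac12\Gamma\subset\Gamma+B(0,1)$. Iterating and summing the geometric series, we get $2^{-k}\Gamma\subset\Gamma+B(0,2)$ for all $k$. The union of the groups $2^{-k}\Gamma$ is dense in $H$. Hence every point of $H$ is at distance at most $2$ from $\Gamma$.

On the other hand, $\Gamma$ misses $B(4\nu,4)$ by assertion 1. So $4\nu\notin H$. Since $\dim H\ge n-1$, the space $H$ is a hyperplane. This proves assertion 2.

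Finally, the balls in (5) cover the slab $\{p:\operatorname{dist}(p,y+H)<8\}$. This slab is invariant under $\Gamma$, so assertion 3 follows. ∎

*Proof of Theorem 4.* If $D_w=\emptyset$ for every $w\in P(0)$, then $P(0)\subset\Lambda_X$ and we are done. Otherwise choose $w\in P(0)$ with $D_w\ne\emptyset$, and let $y_0\in D_w$ be nearest to $0$. Since $|y_0|\ge12$, the triple $(y_0,w,-y_0/|y_0|)$ is a contact. Let $H$ be the hyperplane given by Lemma 5. Fix a unit normal $e$ to $H$, and write $h(p)=p\cdot e$.

**The next contact.** Suppose $y$ is the point of a contact whose hyperplane is $H$, and let $\Gamma$ be its lattice. Let $t\le\infty$ be maximal such that $f$ is $\Gamma$-invariant on
$$S=\{p:h(y)-8<h(p)<t\}.$$
By Lemma 5, $t\ge h(y)+8$.

Suppose $t<\infty$. Then there are $w'\in P(y)$ and $q\in D_{w'}$ with $t\le h(q)<t+1$. Note that $D_{w'}$ misses $S$.

Put $s_0=h(q)-h(y)$, and consider the balls $B(q-se,4)$ for $0\le s\le s_0$. The ball with $s=s_0$ lies in $S$, while those with $s<4$ contain $q$. Let $s_1\in[4,s_0]$ be the supremum of the values of $s$ for which the ball meets $D_{w'}$. The balls are open and $D_{w'}$ is locally finite. So $B(q-s_1e,4)$ misses $D_{w'}$ and has a point $y'\in D_{w'}$ on its boundary.

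This gives a contact $(y',w',\nu')$. We have $h(y)-4\le h(y')\le h(q)$ and $y'\notin S$. Hence
$$t\le h(y')<t+1.\tag{6}$$
Let $\Gamma'$ and $H'$ be the lattice and hyperplane of the new contact.

**The hyperplanes are parallel.** If $H'\ne H$, then $y'+H'$ meets $y+H$. By Lemma 5, some point of $y'+\Gamma'\subset D_{w'}$ is then at distance at most $2$ from $y+H$. That point lies in $S$, a contradiction. So $H'=H$.

**The lattices are commensurable.** By (6) and Lemma 5, $f$ is invariant under both $\Gamma$ and $\Gamma'$ on the slab $\{t-7<h<t\}$. Since $R\le1$, this slab contains a point $x\in X$. Then $x+\Gamma+\Gamma'\subset X$, so $\Gamma+\Gamma'$ is discrete. It is therefore a lattice in $H$, in which $\Gamma$ and $\Gamma'$ both have finite index.

**Conclusion.** Start at $y_0$ and repeat the construction, stopping if $t=\infty$. Consecutive slabs overlap, and the height of the contact increases by at least $8$ at each step. So the slabs cover the half-space $\{h>h(y_0)-8\}$. Do the same with $-e$ in place of $e$.

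We have covered $\mathbb R^n$ by slabs parallel to $H$. On each slab, $f$ is invariant under a lattice in $H$, and these lattices are pairwise commensurable. Each is generated by a subset of $H\cap\bigcup_zP(z)$, so by (B) only finitely many distinct lattices occur. Their intersection has rank $n-1$ and is contained in $\Lambda_X$. ∎

## 3. Proofs of Theorems 1 and 3

Suppose $R\le L$, $T\ge25L/2$ and $N_X(T)<\infty$. We make two observations.

First, condition (B) holds. Given $v\in P_L(z)$, choose $x\in X$ with $|x-z|\le R$. Then $x+v\in X$, so $v$ belongs to a $T$-patch. There are finitely many $T$-patches, and each is a finite set.

Second,
$$\text{if distinct }x,x'\in X\cap B(z,L/2)\text{ have the same }T\text{-patch, then }x'-x\in P_L(z).\tag{7}$$
Indeed, with $v=x'-x$ we have $f(p+v)=f(p)$ on $B(x,T)$ and $f(p-v)=f(p)$ on $B(x',T)$. Both balls contain $B(z,12L)$.

In both proofs it therefore remains to check (A).

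*Proof of Theorem 1.* Put $N=N_X(T)$ and $L=8R\sqrt N$. Then $L\ge R$, and the hypothesis says that $T\ge25L/2$.

Fix $z$ and $\Pi$, and let $m=\lfloor\sqrt N\rfloor+1$. In the plane $z+\Pi$, take an $m\times m$ square grid of mesh $4R$ centred at $z$. For each grid point, choose a point of $X$ at distance at most $R$ from it. The chosen points are distinct, and their distance from $z$ is at most
$$2\sqrt2\,R(m-1)+R<4R\sqrt N=L/2.\tag{8}$$
Since $m^2>N$, two of them have the same $T$-patch. By (7), their difference $v$ belongs to $P_L(z)$.

The difference $u\in\Pi$ of the corresponding grid points satisfies $|v-u|\le2R\le|u|/2$. So the angle between $u$ and $v$ is at most $\pi/6$, and $\operatorname{dist}(v,\Pi)\le|v|/2$. This proves (A), and Theorem 4 applies. ∎

*Proof of Theorem 3.* Suppose that $N_X(T)\le KT^2$ for some constant $K$ and arbitrarily large $T$. Fix an integer $k\ge1$ with $6R\sqrt{K/k}\le1/52$, and put $M=12Rk$.

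By repetitivity, there is $\rho$ such that every $(M+1)$-patch occurs at some point of every open ball of radius $\rho$. If $|v|\le M$ and $v$ is a period on one such ball, then $\pm v$ belong to every $(M+1)$-patch. Hence $v\in\Lambda_X$.

Choose $T$ with $N:=N_X(T)\le KT^2$, so large that $3Rk<T/52$ and $L:=T/13\ge\max(R,\rho)$.

Fix $z$ and $\Pi$. Since $\operatorname{rank}\Lambda_X\le n-3$, there is a unit vector $e$ orthogonal to both $\Pi$ and $\Lambda_X$. Let $m=\lfloor\sqrt{N/k}\rfloor+1$. Take an $m\times m\times k$ cubic grid of mesh $6R$ centred at $z$, with its first two axes in $\Pi$ and its third along $e$. Choose a point of $X$ at distance at most $R$ from each grid point. The distance of these points from $z$ is at most
$$6R\sqrt{N/k}+3Rk<T/26=L/2.$$
There are $m^2k>N$ of them. So (7) gives a vector $v\in P_L(z)$ with $|v|\ge4R$ and
$$v=u+se+\epsilon,\qquad u\in\Pi,\quad s\in6R\mathbb Z,\quad|s|\le6R(k-1),\quad|\epsilon|\le2R.$$

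If $|v|>M$, then $\operatorname{dist}(v,\Pi)\le6Rk\le|v|/2$.

If $|v|\le M$, then $v\in\Lambda_X$, so $0=v\cdot e=s+\epsilon\cdot e$. This forces $s=0$, and then $\operatorname{dist}(v,\Pi)\le2R\le|v|/2$.

Thus (A) holds. Theorem 4 gives $\operatorname{rank}\Lambda_X\ge n-1$, a contradiction. ∎

## 4. Proof of Theorem 2

Identify $\mathbb R^2$ with $\mathbb C$ and put $N=N_X^*(T)$. Rescale so that $4R\sqrt{26N}=1/3$. Then $R<1$ and
$$T\ge800R\sqrt N=\frac{800}{12\sqrt{26}}>13.$$

A *small symmetry at $z$* is a map $g(p)=\lambda p+b$ with $|\lambda|=1$, different from the identity, such that
$$|\lambda-1|\le\tfrac12,\qquad|g(z)-z|\le1,\qquad f\circ g=f=f\circ g^{-1}\ \text{ on }B(z,12).$$
The small symmetries at $z$ that are translations are exactly the translations by elements of $P_1(z)$. We show that small symmetries exist everywhere and that all of them are translations.

**Step 1. For every $z$, some map is a small symmetry at every point of $B(z,1/3)$.**

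The grid construction leading to (8), with $26N$ in place of $N$, gives more than $26N$ points of $X$ in $B(z,1/3)$. Fix a representative of each of the $N$ classes of patches. For each of these points $x$, choose $U_x\in O(2)$ carrying the appropriate representative to the patch at $x$.

Divide each of the two components of $O(2)$ into $13$ arcs of angle $2\pi/13<1/2$. Some two points $x\ne x'$ have the same representative, with $U_x$ and $U_{x'}$ in the same arc. Put
$$g(p)=x'+U_{x'}U_x^{-1}(p-x).$$
Its linear part is multiplication by some $\lambda$ with $|\lambda|=1$ and $|\lambda-1|\le1/2$. Also $f\circ g=f$ on $B(x,T)$, and $f\circ g^{-1}=f$ on $B(x',T)$. For $z'\in B(z,1/3)$, both balls contain $B(z',12)$, and
$$|g(z')-z'|\le|x'-x|+|\lambda-1|\,|z'-x|<\tfrac23+\tfrac13=1.$$

**Step 2. If some small symmetry at $z$ is not a translation, then no vector $t$ with $0<|t|\le1$ is a period on $B(z,7)$.**

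Take $z=0$, and let the symmetry be $g(p)=\lambda p+b$ with $\lambda\ne1$. For $|s|\le1$ and $1<a\le7$,
$$s\text{ is a period on }B(0,a)\quad\Longrightarrow\quad\lambda s\text{ is a period on }B(0,a-1).\tag{9}$$
Indeed, if $|p|<a-1$, then $q=g^{-1}(p)$ lies in $B(0,a)$, and
$$f(p\pm\lambda s)=f(g(q\pm s))=f(q\pm s)=f(q)=f(p).$$

Suppose that such a vector $t$ exists. By (9), both $t$ and $\lambda t$ are periods on $B(0,6)$. They are linearly independent over $\mathbb R$, since $\lambda\ne\pm1$. We claim that, for $|s|\le1$,
$$s\text{ is a period on }B(0,2)\quad\Longrightarrow\quad s\text{ is a period on }B(0,4).\tag{10}$$

Let $|p|<4$, and write $-p=\alpha t+\beta\lambda t$ with $\alpha,\beta$ real. As $\tau$ runs from $0$ to $1$, round $\tau\alpha$ and $\tau\beta$ to nearest integers, changing one at a time if both jump together. This gives a path $p=p_0,\dots,p_k$ with steps $\pm t$ and $\pm\lambda t$. Each $p_i$ is at distance at most $1$ from the segment $[p,0]$, and $|p_k|\le1$.

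All the points $p_i$ and $p_i\pm s$ lie in $B(0,6)$. Therefore
$$f(p\pm s)=f(p_k\pm s)=f(p_k)=f(p),$$
which proves (10).

The set of nonzero periods on $B(0,2)$ of length at most $1$ contains $t$. It is finite, because it is contained in $X-x$ for any $x\in X\cap B(0,2)$. Let $s$ be a shortest element. By (10), $s$ is a period on $B(0,4)$. By (9), $\lambda s$ is a period on $B(0,3)$. Hence $\lambda s-s$ is a period on $B(0,2)$. But $0<|\lambda s-s|\le|s|/2$, a contradiction.

**Step 3. Any two small symmetries at $z$ commute.**

Take $z=0$, and let $g_i(p)=\lambda_ip+b_i$ for $i=1,2$. We may assume that they are not both translations. The commutator $g_1g_2g_1^{-1}g_2^{-1}$ is the translation by
$$t=(\lambda_1-1)b_2-(\lambda_2-1)b_1,\qquad|t|\le1.$$
Each $g_i^{\pm1}$ maps $B(0,a)$ into $B(0,a+1)$ for every $a$, and preserves $f$ on $B(0,12)$. So the commutator and its inverse preserve $f$ on $B(0,9)$. By Step 2, $t=0$.

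**Step 4. Every small symmetry is a translation.**

Two commuting orientation-preserving isometries of the plane, neither the identity, are either both translations or rotations with the same centre. By Steps 1 and 3, we may therefore define $o(z)\in\mathbb C\cup\{\infty\}$ as the common centre of the small symmetries at $z$, with $o(z)=\infty$ for translations. By Step 1, the function $o$ is locally constant. Hence it is constant.

Suppose its value is a point $o\in\mathbb C$. Let $x,x'\in X$ have $T$-patches in the same class. There is an isometry $\phi$ with $\phi(x)=x'$ and $f\circ\phi=f$ on $B(x,T)$. Let $g$ be a small symmetry at $x$. The maps $g^{\pm1}$ send $B(x,12)$ into $B(x,13)\subset B(x,T)$, so $\phi g\phi^{-1}$ is a small symmetry at $x'$. Its centre is $\phi(o)$. Hence $\phi(o)=o$, and $|x-o|=|x'-o|$.

It follows that $|x-o|$ takes at most $N$ values on $X$. This is impossible, since $X$ is unbounded.

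**Step 5. Conclusion.** By Steps 1 and 4, every $P_1(z)$ is nonempty. In the plane, this is condition (A).

Each $v\in P_1(z)$ belongs to a $T$-patch, as in Section 3. Since $N_X^*(T)$ is finite, only finitely many lengths $|v|$ occur. A line through the origin contains only two vectors of each positive length, so (B) holds. Theorem 4 gives a nonzero period. ∎

## 5. Sharpness

The following examples show that Theorem 3 is optimal. They also make the failure of the Period Conjecture for $j\le n-2$ self-contained. That failure is due to Cassaigne, and we claim no priority for the examples. They are built from skew lines and their higher-dimensional analogues, as in [ST, LP03, GHV].

**Proposition 6.** Let $n\ge3$.

(a) There is an aperiodic Delone set $X\subset\mathbb R^n$ with $N_X(T)=O(T^2)$.

(b) For every function $\omega(T)\to\infty$, there is an aperiodic repetitive Delone set $X\subset\mathbb R^n$ with $N_X(T)\le T^2\omega(T)$ for all large $T$.

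*Proof.* Put $d=n-1$. For $k\ge0$, let $i(k)\in\{1,\dots,d\}$ be congruent to $k$ modulo $d$. Let $\sigma_k$ be the indicator function of $\{x\in\mathbb Z^d:2^k\mid x_{i(k)}\}$; we call it the layer of level $k$. Given a surjection $\ell:\mathbb Z\to\{0,1,2,\dots\}$, define
$$c(x,t)=\sigma_{\ell(t)}(x),\qquad X=\mathbb Z^n\cup\big(c^{-1}(1)+\tfrac12e_1\big).$$

The only full coset of $\mathbb Z^n$ contained in $X$ is $\mathbb Z^n$ itself. So every period of $X$ is an integer period $(u,s)$ of $c$. Since $\sigma_k$ has density $2^{-k}$, we get $\ell(t+s)=\ell(t)$ for all $t$. As $\ell$ is unbounded, $s=0$. Then $2^k\mid u_{i(k)}$ for all $k$, so $u=0$. Thus $X$ is aperiodic.

Let $Q(m)$ count the patterns of $c$ on cubes of side $m$. Then $N_X(T)\le2Q(2\lceil T\rceil+3)$. We use two facts.

(i) All the layers together show only $O(m)$ patterns on $d$-dimensional cubes of side $m$. A layer with $2^k<m$ shows at most $2^k$ patterns. Every other layer shows either one coordinate slice or nothing.

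(ii) The patterns shown by all layers of level at most $J$ are determined by the position of the $d$-dimensional cube modulo $2^J$. This leaves $2^{dJ}$ choices.

**(a)** Put $\ell(2^{dk})=k$ for $k\ge1$, and $\ell=0$ elsewhere. By (i), cubes meeting at most one layer of positive level show $O(m^2)$ patterns.

Suppose a cube meets two or more such layers, the highest of level $k$. Then $m>2^{dk}-2^{d(k-1)}$, so $2^{dk}<2m$. The bottom height of the cube therefore lies in $[-m,2m]$. For each such height, (ii) leaves at most $2m$ patterns. Hence $Q(m)=O(m^2)$.

**(b)** Choose integers $1=q_0<q_1<\cdots$ such that each $q_{k+1}/q_k$ is an integer at least $3$. Put $a_k=\sum_{i<k}q_i$ and $E_k=a_k+q_k\mathbb Z$. The sets $E_k$ strictly decrease. Their intersection is empty, since $a_k<q_k/2$ and $a_k\to\infty$. Define $\ell(t)=\max\{k:t\in E_k\}$.

A finite pattern involving only levels at most $k$ recurs along $(2^k\mathbb Z)^d\times q_{k+1}\mathbb Z$. So $X$ is repetitive.

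For $m\ge2$, let $J=J(m)$ be least with $q_J\ge m$. An interval of $m$ heights contains at most one element of $E_J$. If it contains one, the position of that element determines the sequence $\min(\ell,J)$ on the interval. If it contains none, that sequence is determined by the starting height modulo $q_{J-1}<m$. So at most $2m$ such sequences occur.

Apply (ii) to the layers of level below $J$, and (i) to the remaining layer, if there is one. This gives
$$Q(m)=O\big(m^2\,2^{dJ(m)}\big),$$
with a constant depending only on $n$. If the $q_k$ grow fast enough, then $J(m)$ tends to infinity as slowly as required. ∎
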